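\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb R}
\def\de{\mathrm d}
\def\cK{\mathcal K}
\def\cE{\mathcal E}

\title[Regularity of equilibria for the distance from rotations]{Everywhere regularity of equilibria for the squared distance from $SO(3)$ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

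\begin{document}

\begin{abstract}
We prove that every Lipschitz weak solution of the Euler--Lagrange system of the energy $\int\dist^2(\nabla u,SO(3))$ is real analytic in the interior, provided that its gradient stays in a compact part of the region of strong ellipticity. Neither minimality nor smallness of the strain is assumed. The same argument gives smoothness for harmonic materials, among them {\sc John}'s semilinear material. For the squared distance and orientation-preserving maps, finite energy can replace the Lipschitz bound. Examples show that the hypotheses are sharp. As applications, every Lipschitz local minimizer is analytic, with no ellipticity assumption, and elliptic equilibria satisfy an interior rigidity estimate for every measurable variable exponent.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of {\sc Liouville} and {\sc Reshetnyak}~\cite{Resh}, a Sobolev map whose gradient is almost everywhere a rotation is affine. One proof is a regularity argument: such a map is harmonic, and a Bochner formula then shows that its second derivatives vanish. Starting from this argument, {\sc Friesecke, James, and M\"uller}~\cite{FJM} proved that
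\begin{equation}\label{eq:FJM}
\min_{Q\in SO(n)}\int_\Omega|\nabla u-Q|^2\,\de x\le C\int_\Omega\dist^2(\nabla u,SO(n))\,\de x
\end{equation}
on bounded Lipschitz domains. The inequality fails in $L^1$~\cite{CFM}. It holds under mixed growth~\cite{CDM} and, as shown by {\sc Almi, Caponi, Friedrich, and Solombrino}~\cite{ACFS}, in Lebesgue spaces with a log-H\"older continuous variable exponent. Through these estimates,
\begin{equation}\label{eq:I}
\mathcal I(u):=\frac12\int_\Omega\dist^2(\nabla u,SO(3))\,\de x,\qquad u\colon\Omega\subseteq\R^3\to\R^3,
\end{equation}
has become the reference energy of geometrically nonlinear elasticity. It is also used as a material model in computations~\cite{CPSS}.

Rigidity estimates describe deformations of small energy. They do not say whether the equilibria of $\mathcal I$ are smooth at finite strain, which is an instance of a basic open question of elastostatics~\cite{Ball}. The general theory of systems does not answer it. Minimizers of strongly quasiconvex integrals are smooth outside a closed null set~\cite{Evans,KM}, but singularities occur for uniformly convex integrands in three variables~\cite{MoSa,SY} and for polyconvex ones in two~\cite{GT2}. For solutions that are not minimizers, even partial regularity fails: {\sc M\"uller and \v Sver\'ak}~\cite{MSv} and {\sc Sz\'ekelyhidi}~\cite{Sz} constructed nowhere $C^1$ Lipschitz solutions of strongly elliptic Euler--Lagrange systems.

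Everywhere regularity therefore needs special structure or smallness. The classical structure is that of {\sc Uhlenbeck}~\cite{Uhl}, a convex function of $|\nabla u|$. In the plane, {\sc John}~\cite{John60} reduced the equilibrium equations of harmonic materials to the Cauchy--Riemann equations, and further planar results can be found in~\cite{BOP,GT1}. In three dimensions, perturbation arguments apply if the strain is uniformly small, by~\cite{John61}, or if the data are small~\cite{Zhang}. We know of no earlier everywhere regularity theorem for the equilibria of~\eqref{eq:I} at large strain.

In this article we prove such a theorem in the whole elliptic range. Let $\lambda_1\ge\lambda_2\ge|\lambda_3|$ be the signed singular values of a matrix $F$, and let $R(F)$ be the rotation closest to $F$. The Euler--Lagrange system of $\mathcal I$ is
\begin{equation}\label{eq:EL0}
\Delta u=\Div R(\nabla u),
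\end{equation}
and it is strongly elliptic exactly where $\lambda_2+\lambda_3>1$. We show that a weak solution $u\in W^{1,2}(\Omega;\R^3)$ with
\begin{equation}\label{eq:delta}
\lambda_2(\nabla u)+\lambda_3(\nabla u)\ge1+\delta\quad\text{a.e.\ in $\Omega$, for some $\delta>0$},
\end{equation}
is real analytic if it is Lipschitz (Theorem~\ref{thm:main}), and also if $\det\nabla u\ge0$ a.e.\ (Theorem~\ref{thm:energy}). For $\delta=0$ there are bi-Lipschitz solutions that are nowhere $C^1$. Without either of the two additional hypotheses there is a singular solution with $\delta=1/3$ (Remark~\ref{rem:sharp}). Theorem~\ref{thm:main} is proved for three-dimensional harmonic materials in general, and it includes uniform interior estimates and a Liouville theorem.

The stress is not monotone on the set~\eqref{eq:delta}, so the usual difference quotient argument gives no second derivatives. Our substitute is the following observation. Let $m$ be an upper bound for $N:=\lambda_1+\lambda_2+\lambda_3$ along a solution. Then, for every rotation $Q$, the function $f=m-Q:\nabla u$ is a nonnegative solution of a \emph{scalar} equation $\partial_i\partial_j(a_{ij}f)=0$, and~\eqref{eq:delta} makes this equation uniformly elliptic. Such functions satisfy doubling and reverse H\"older inequalities, by work of {\sc Bauman}~\cite{Bauman} and of {\sc Fabes and Stroock}~\cite{FS}. These inequalities replace the Caccioppoli inequality where $N$ is close to $m$, and give smoothness there. A Bochner formula shows next that an exponential of $N$ is subharmonic where $u$ is smooth. We conclude with an alternative of the kind used in~\cite{Caf,Uhl}: either $u$ is smooth near the center of a ball, or the supremum of $N$ drops by a fixed amount on a smaller ball.

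Section~\ref{sec:appl} contains two applications. Theorem~\ref{thm:min} states that every Lipschitz local minimizer of $\mathcal I$ is analytic. Here no ellipticity is assumed, although the integrand is not rank-one convex, and the corresponding statement in the plane is false. Theorem~\ref{thm:rig} is an interior version of~\eqref{eq:FJM} for elliptic equilibria, with the $L^\infty$ norm on the left and the $L^1$ norm on the right. For these maps the estimate of~\cite{ACFS} thus holds in the interior for all measurable exponents.

Finally, we indicate what remains open. All our results are interior. The sign in the Bochner formula uses the dimension, and we do not know whether Theorem~\ref{thm:main} holds for $n\ge4$. Nor do we know whether an orientation-preserving $W^{1,2}$ minimizer of $\mathcal I$ must be locally Lipschitz when~\eqref{eq:delta} is not assumed.

\section{Notation and preliminary results}\label{sec:prel}

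\subsection{Notation}

We write $F:G=\tr(F^TG)$ and $|F|^2=F:F$. The symmetric and skew-symmetric parts of $F$ are $F_{\rm sym}$ and $F_{\rm skew}$, and the divergence of a matrix field acts on rows. Throughout, $\Omega\subseteq\R^3$ is open and $B_r:=B_r(0)$. The mean of $G$ over a ball $B$ is $\langle G\rangle_B$, and
\[
E_p(G;x,r):=\big\langle|G-\langle G\rangle_{B_r(x)}|^p\big\rangle_{B_r(x)}^{1/p}.
\]
The positive constants $c$ and $C$ may differ at each occurrence.

\subsection{Signed singular values and harmonic materials}

Every $F\in\R^{3\times3}$ can be written as $Q_1\diag(\lambda_1,\lambda_2,\lambda_3)Q_2$ with $Q_1,Q_2\in SO(3)$ and $\lambda_1\ge\lambda_2\ge|\lambda_3|$. We set $s_{ij}:=\lambda_i+\lambda_j$ and
\[
N(F):=\max_{Q\in SO(3)}Q:F=\lambda_1+\lambda_2+\lambda_3 .
\]
The function $N$ is nonnegative, convex, and $\sqrt3$-Lipschitz, and $\dist^2(F,SO(3))=|F|^2-2N(F)+3$.

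We recall the description of $N$ by quaternions~\cite{Horn}. If $Q_q$ is the rotation associated with a unit quaternion $q\in\R^4$, then $Q_q:F=q\cdot K(F)q$, where $K(F)$ is a symmetric $4\times4$ matrix depending linearly on $F$, and
\begin{equation}\label{eq:K}
K(\diag(x,y,z))=\diag(x+y+z,\;x-y-z,\;-x+y-z,\;-x-y+z).
\end{equation}
Multiplying $F$ by rotations does not change the spectrum of $K(F)$. Its two largest eigenvalues are therefore $N(F)$ and $N(F)-2s_{23}$. Hence, on the open set $\{s_{23}>0\}$, the maximizing rotation $R=R(F)$ is unique and analytic in $F$. On this set $U:=R^TF$ is symmetric with eigenvalues $\lambda_i$, and $DN(F)=R$. Differentiating $F=RU$ gives
\begin{equation}\label{eq:DR}
DR(F)[X]=R\,\Theta,\quad\text{where $\Theta$ is skew-symmetric and }\ \Theta U+U\Theta=2(R^TX)_{\rm skew}.
\end{equation}

We consider energy densities
\begin{equation}\label{eq:W}
W(F):=\tfrac12|F|^2-\gamma(N(F)),\qquad\text{where $\gamma\in C^\infty(\R)$, $\rho:=\gamma'$, and $\rho'<1$ on $\R$}.
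\end{equation}
These are harmonic materials in the sense of~\cite{Carroll,John60}. One may add a multiple of $\det F$ without changing the Lipschitz equilibria or local minimizers. The energy~\eqref{eq:I} corresponds to $\rho\equiv1$. {\sc John}'s semilinear material $\mu|U-I|^2+\frac\lambda2(\tr U-3)^2$, with Lam\'e moduli $\mu>0$ and $\lambda+2\mu>0$, corresponds after division by $2\mu$ to $\rho(t)=1-\frac{\lambda}{2\mu}(t-3)$.

We call $u$ an \emph{equilibrium} if $s_{23}(\nabla u)>0$ a.e.\ and
\begin{equation}\label{eq:EL}
\Delta u=\Div H(\nabla u)\quad\text{in $\mathcal D'(\Omega;\R^3)$},\qquad H(F):=\rho(N(F))R(F).
\end{equation}
By~\eqref{eq:DR}, with components taken in an orthonormal eigenbasis of $U$,
\begin{equation}\label{eq:LH}
D^2W(F)[Ra\otimes b,Ra\otimes b]=(1-\rho'(N))(a\cdot b)^2+\sum_{i<j}\Big(1-\frac{\rho(N)}{s_{ij}}\Big)(a_ib_j-a_jb_i)^2 .
\end{equation}
The part of $\{s_{23}>0\}$ on which $W$ is strongly elliptic is thus the open set
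\[
\cE:=\big\{F\in\R^{3\times3}\,:\,\lambda_2+\lambda_3>\max\{\rho(N(F)),0\}\big\}.
\]
A compact set $\cK\subset\cE$ is called \emph{admissible} if every $F\in\cK$ satisfies $\det F\ge0$ or $\rho(N(F))\ge0$. For the energy~\eqref{eq:I}, all compact subsets of $\cE=\{\lambda_2+\lambda_3>1\}$ are admissible.

\subsection{Two linear estimates}

\begin{proposition}[{\cite[Section~2]{FS}}]\label{prop:FS}
Let $\nu\in(0,1]$. Let $f\ge0$ be a bounded measurable function on $B_{4r}(x)$, and let $T$ be a measurable symmetric matrix field such that $\nu fI\le T\le\nu^{-1}fI$ a.e.\ and $\sum_{i,j}\partial_i\partial_jT_{ij}=0$ in $\mathcal D'(B_{4r}(x))$. Then there exists $C=C(\nu)$ such that
\[
\langle f\rangle_{B_r(x)}\le C\langle f\rangle_{B_{r/2}(x)}\quad\text{and}\quad\langle f^{3/2}\rangle_{B_r(x)}^{2/3}\le C\langle f\rangle_{B_r(x)} .
\]
\end{proposition}

In~\cite{FS} these inequalities are proved for nonnegative solutions of $\partial_i\partial_j(a_{ij}f)=0$ with smooth coefficients, with constants depending only on the ellipticity and the dimension. The version above follows by mollification. Indeed, for a mollifier $\eta_\varepsilon$, one applies that result to $f_\varepsilon:=f*\eta_\varepsilon+\varepsilon$ and $a:=(T*\eta_\varepsilon+\varepsilon I)/f_\varepsilon$, and lets $\varepsilon\to0$.

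\begin{lemma}\label{lem:lin}
Let $1<p<\infty$, and let $L$ be a linear map of $\R^{3\times3}$ with $|L|\le\nu^{-1}$ and $L(a\otimes b):(a\otimes b)\ge\nu|a|^2|b|^2$ for all $a,b\in\R^3$. If $v\in W^{1,p}$ and $G\in L^p$ satisfy $\Div(L\nabla v)=\Div G$ in $B_r(x)$, then for all $\theta\in(0,1]$
\[
E_p(\nabla v;x,\theta r)\le C\theta E_p(\nabla v;x,r)+C\theta^{-3/p}\langle|G|^p\rangle_{B_r(x)}^{1/p},\qquad C=C(p,\nu).
\]
\end{lemma}

\begin{proof}
By the Mikhlin multiplier theorem, the system $\Div(L\nabla w)=\Div(G\chi_{B_r(x)})$ has a solution on $\R^3$ with $\|\nabla w\|_{L^p(\R^3)}\le C\|G\|_{L^p(B_r(x))}$. The map $h:=v-w$ solves the homogeneous system in $B_r(x)$. The interior estimates for constant coefficients give $E_p(\nabla h;x,\theta r)\le C\theta E_p(\nabla h;x,r)$, and the claim follows from the triangle inequality.
\end{proof}

Iterating the lemma with a fixed small $\theta$, we see that if $\Delta v=\Div G$ in $B_r(x)$ and $|G|\le2$, then
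\begin{equation}\label{eq:BMO}
E_2(\nabla v;x,\sigma)\le C\big(1+E_2(\nabla v;x,r)\big)\quad\text{for all $\sigma\in(0,r]$}.
\end{equation}

\section{Regularity of Lipschitz equilibria}\label{sec:main}

In this section we prove our main result.

\begin{theorem}[Regularity in the elliptic range]\label{thm:main}
Let $W$ be as in~\eqref{eq:W} and let $\cK\subset\cE$ be admissible. Let $u\in W^{1,\infty}_{\rm loc}(\Omega;\R^3)$ be an equilibrium with $\nabla u\in\cK$ a.e. Then $u\in C^\infty(\Omega;\R^3)$, and $u$ is real analytic if $\gamma$ is. For every $k\ge1$ there exists $C=C(\cK,\gamma,k)$ such that
\begin{equation}\label{eq:est}
|\nabla^{k+1}u(x)|\le Cr^{-k}\quad\text{whenever $B_r(x)\subseteq\Omega$}.
\end{equation}
In particular, $u$ is affine if $\Omega=\R^3$.
\end{theorem}

In the rest of the section $u$ is as in the theorem, and constants depend only on $\cK$ and $\gamma$. We write $A:=\nabla u$, and we abbreviate $N(A)$, $R(A)$, and $R(A)^TA$ by $N$, $R$, and $U$. We fix a ball $B_*\subseteq\Omega$ and define
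\[
m:=\esssup_{B_*}N,\qquad f_Q:=m-Q:A\quad\text{for $Q\in SO(3)$}.
\]
For $B_r(x)\subseteq B_*$ we introduce the \emph{gap}
\[
\Gamma(x,r):=\min_{Q\in SO(3)}\langle f_Q\rangle_{B_r(x)}=m-N\big(\langle A\rangle_{B_r(x)}\big).
\]
Since $f_Q\ge0$ in $B_*$, we have
\begin{equation}\label{eq:sub}
0\le\Gamma(y,\sigma)\le(r/\sigma)^3\,\Gamma(x,r)\quad\text{if $B_\sigma(y)\subseteq B_r(x)$}.
\end{equation}
The proof has three steps.
\begin{itemize}
\item Lemma~\ref{lem:adj} shows that Proposition~\ref{prop:FS} applies to each $f_Q$.
\item Proposition~\ref{prop:eps} shows that $u$ is smooth where the gap is small.
\item Proposition~\ref{prop:harnack} bounds the gap by $m-N(x)$ on balls centered at $x$ on which $u$ is smooth. The theorem then follows by a continuity argument in the radius.
\end{itemize}

\begin{lemma}[A scalar equation]\label{lem:adj}
For every $Q\in SO(3)$ we have
\begin{equation}\label{eq:f}
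c\big(m-N+|R-Q|^2\big)\le f_Q\le C\big(m-N+|R-Q|^2\big)\quad\text{a.e.\ in $B_*$}.
\end{equation}
Moreover, there is a symmetric matrix field $T$ with $cf_QI\le T\le Cf_QI$ a.e.\ and $\sum_{i,j}\partial_i\partial_jT_{ij}=0$ in $\mathcal D'(B_*)$.
\end{lemma}

\begin{proof}
At a given point, let $Q^TR$ be the rotation through the angle $\phi$ about the unit vector $e$, and put $\kappa:=1-\cos\phi=\frac14|R-Q|^2$. Then
\[
S:=I-(Q^TR)_{\rm sym}=\kappa(I-e\otimes e).
\]
As $U$ is symmetric, $Q:A=(Q^TR)_{\rm sym}:U=N-S:U$. Therefore
\begin{equation}\label{eq:f2}
f_Q=(m-N)+\kappa\sigma,\qquad\text{where }\sigma:=N-e\cdot Ue\in[s_{23},s_{12}].
\end{equation}
This proves~\eqref{eq:f}.

Let $\psi\in C_c^\infty(B_*)$. Since $Q^TA$ is a gradient, integration by parts gives $\int Q^TA:\nabla^2\psi\,\de x=\int(Q:A)\Delta\psi\,\de x$. Testing~\eqref{eq:EL} with $Q\nabla\psi$, we obtain
\[
\int\big[(m-f_Q)I-\rho(N)(I-S)\big]:\nabla^2\psi\,\de x=0 .
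\]
Constant matrices do not contribute to this integral. Hence $\sum_{i,j}\partial_i\partial_jT_{ij}=0$ for
\[
T:=\big(f_Q+\rho(N)-\rho(m)\big)I-\rho(N)S .
\]
By~\eqref{eq:f2}, the eigenvalues of $T$ are
\[
\beta+\kappa\sigma\quad\text{and}\quad\beta+\kappa(\sigma-\rho(N)),\qquad\text{where }\beta:=\int_N^m(1-\rho'(t))\,\de t .
\]
The number $\beta$ is comparable to $m-N$, because $\rho'<1$. Both $\sigma$ and $\sigma-\rho(N)$ lie between two positive constants, because $\cK$ is a compact subset of $\cE$. Thus all eigenvalues of $T$ are comparable to $f_Q$.
\end{proof}

Applying Proposition~\ref{prop:FS} to $f_Q$, with $Q$ optimal for the smaller ball, we get
\begin{equation}\label{eq:doubling}
\Gamma(x,r)\le C\,\Gamma(x,r/2)\quad\text{if $B_{4r}(x)\subseteq B_*$}.
\end{equation}
We now measure the oscillation of $A$ with an exponent below the reverse H\"older exponent $3/2$. We set $E(x,r):=E_{4/3}(A;x,r)$.

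\begin{lemma}[Excess decay]\label{lem:decay}
There exist $\theta\in(0,\frac14]$ and $\varepsilon_1>0$ such that, if $B_r(x)\subseteq B_*$ and $\Gamma(x,r)+E(x,r)\le\varepsilon_1$, then $E(x,\theta r)\le\theta^{1/2}E(x,r)$.
\end{lemma}

\begin{proof}
By scaling we may take $B_r(x)=B_1$, and we write $E:=E(0,1)$. Choose a value $F\in\cK$ of $A$ with $N(F)\le m$ and $|F-\langle A\rangle_{B_1}|\le E$. Put $Q:=R(F)$, $f:=f_Q$, and $f_0:=m-N(F)$. Then
\begin{equation}\label{eq:start}
f-f_0=Q:(F-A),\quad0\le f_0\le2\varepsilon_1,\quad\langle f\rangle_{B_1}\le4\varepsilon_1,\quad\|A-F\|_{L^{4/3}(B_1)}\le CE .
\end{equation}
Let $\eta\in(0,1)$ be a number to be chosen, and assume that $t:=4\cdot10^6\varepsilon_1<\eta$.

{\bf Step 1.} We claim that
\begin{equation}\label{eq:bad}
|\{f>\eta\}\cap B_{1/2}|\le C\eta^{-3/2}\varepsilon_1^{1/6}E^{4/3}.
\end{equation}
Let $y\in B_{1/2}$ be a Lebesgue point of $f$ with $f(y)>\eta$. By~\eqref{eq:start}, the mean of $f$ on $B_{1/100}(y)$ is at most $t$. By continuity in the radius, the mean equals $t$ on some ball centered at $y$ of radius at most $1/100$. Vitali's lemma selects countably many disjoint balls $B^i$ of this kind whose concentric enlargements $5B^i$ cover all such points $y$. Since $20B^i\subset B_1$, Lemma~\ref{lem:adj} and both inequalities of Proposition~\ref{prop:FS} give
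\[
|\{f>\eta\}\cap5B^i|\le\eta^{-3/2}\int_{5B^i}f^{3/2}\,\de x\le C\eta^{-3/2}t^{3/2}|B^i| .
\]
On the other hand, $t/2\le\langle f-f_0\rangle_{B^i}\le\sqrt3\,\langle|A-F|\rangle_{B^i}$ by~\eqref{eq:start}. By Jensen's inequality,
\[
t^{4/3}|B^i|\le C\int_{B^i}|A-F|^{4/3}\,\de x .
\]
We combine the last two estimates and sum over $i$ to obtain~\eqref{eq:bad}.

{\bf Step 2.} Let $L:=D^2W(F)$, that is, $LX=X-DH(F)[X]$. By~\eqref{eq:LH}, $L$ satisfies the assumptions of Lemma~\ref{lem:lin}, uniformly for $F\in\cK$. Equation~\eqref{eq:EL} reads
\[
\Div(LA)=\Div G,\qquad G:=H(A)-H(F)-DH(F)[A-F].
\]
As $H$ is smooth near the compact set $\cK$, we have $|G|\le C|A-F|^2\le C$.

On $\{f\le\eta\}$ there is a second bound. By~\eqref{eq:f} and~\eqref{eq:start}, on this set
\[
|R-Q|\le C\eta^{1/2},\qquad|N-N(F)|\le\eta,\qquad|Q:(A-F)|\le\eta .
\]
Since $Q^TF$ and $R^TA$ are symmetric, we also have
\[
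|(Q^T(A-F))_{\rm skew}|=|((Q-R)^TA)_{\rm skew}|\le C\eta^{1/2}.
\]
By~\eqref{eq:DR}, $|DH(F)[X]|\le C|Q:X|+C|(Q^TX)_{\rm skew}|$. Hence $|G|\le C\eta^{1/2}$ on $\{f\le\eta\}$. Taking the geometric mean of the two bounds, we find $|G|\le C\eta^{1/4}|A-F|$ on this set. On its complement we use $|G|\le C$ and~\eqref{eq:bad}. Altogether,
\[
\|G\|_{L^{4/3}(B_{1/2})}\le C\big(\eta^{1/4}+\eta^{-9/8}\varepsilon_1^{1/8}\big)E .
\]
Lemma~\ref{lem:lin} on $B_{1/2}$ now yields, for $\theta\le\frac14$,
\[
E(0,\theta)\le C\Big(\theta+\theta^{-9/4}\big(\eta^{1/4}+\eta^{-9/8}\varepsilon_1^{1/8}\big)\Big)E .
\]
It remains to choose first $\theta$, then $\eta$, and then $\varepsilon_1$ sufficiently small.
\end{proof}

\begin{proposition}[Smoothness for small gap]\label{prop:eps}
There exists $\varepsilon_0>0$ such that, if $B_r(x)\subseteq B_*$ and $\Gamma(x,r)\le\varepsilon_0$, then $u$ is smooth in $B_{r/2}(x)$. Moreover, $|\nabla^{k+1}u|\le C(\cK,\gamma,k)r^{-k}$ in $B_{r/4}(x)$ for all $k\ge1$.
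\end{proposition}

\begin{proof}
We may take $B_r(x)=B_1$. Let $Q$ be optimal for $\Gamma(0,1)$. By~\eqref{eq:f}, the field $G:=H(A)-\rho(m)Q$ satisfies $|G|^2\le Cf_Q$, and $\Delta u=\Div G$. For $y\in B_{1/2}$ and $\tau\in(0,\frac12]$, Lemma~\ref{lem:lin} on $B_{1/2}(y)$ and~\eqref{eq:sub} give
\[
\Gamma(y,\tau)+E(y,\tau)\le\tau^{-3}\varepsilon_0+C\tau+C\tau^{-9/4}\varepsilon_0^{1/2}.
\]
We fix $\tau$ and then $\varepsilon_0$ so that the right-hand side is at most $\varepsilon_1/(1+4\theta^{-3})$.

Set $\Gamma_j:=\Gamma(y,\theta^j\tau)$ and $e_j:=E(y,\theta^j\tau)$. Since $N$ is $\sqrt3$-Lipschitz, $|\Gamma_{j+1}-\Gamma_j|\le2\theta^{-3}e_j$. Suppose that $e_i\le\theta^{i/2}e_0$ for all $i\le j$. Then
\[
\Gamma_j+e_j\le\Gamma_0+(1+4\theta^{-3})e_0\le\varepsilon_1,
\]
so Lemma~\ref{lem:decay} gives $e_{j+1}\le\theta^{(j+1)/2}e_0$. By induction, $E(y,\sigma)\le C\sigma^{1/2}$ for all $y\in B_{1/2}$ and $\sigma\le\frac12$. By Campanato's criterion, $\|A\|_{C^{0,1/2}(B_{1/2})}\le C$.

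For small increments, the difference quotients of $u$ now solve linear systems with H\"older continuous coefficients that satisfy the Legendre--Hadamard condition uniformly. Smoothness and the estimates follow from Schauder theory, see~\cite[Chapter~5]{GM}.
\end{proof}

We turn to smooth equilibria. The next lemma is where the dimension and the admissibility of $\cK$ are needed.

\begin{lemma}[Bochner inequality]\label{lem:bochner}
There exist $c,\alpha>0$ such that $Z:=N-\rho(N)$ satisfies
\[
\Delta Z+\alpha|\nabla Z|^2\ge c|\nabla R|^2
\]
in every open set on which $u$ is smooth.
\end{lemma}

\begin{proof}
In this proof $\rho$ stands for the function $\rho(N)$. Let $\Theta_k:=R^T\partial_kR$, a skew-symmetric matrix with entries $\Theta_{ijk}:=(\Theta_k)_{ij}$. We set
\[
b_i:=\sum_j\Theta_{ijj},\qquad\tau:=\sum_{i,j,k}\Theta_{ijk}\Theta_{ikj}.
\]
Thus $b=R^T\Div R$, and~\eqref{eq:EL} becomes $\Delta u=RV$ with $V:=\nabla\rho+\rho b$.

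{\bf Step 1.} We compute $\Delta Z$. From the skew-symmetry of $\Theta_k$ and the identity $\partial_i\Theta_j-\partial_j\Theta_i=\Theta_j\Theta_i-\Theta_i\Theta_j$ we get
\[
\Div b=\frac12\sum_{i,j}(\partial_i\Theta_j-\partial_j\Theta_i)_{ij}=\frac12\big(|b|^2-\tau\big).
\]
Consequently,
\[
R:\Delta A=R:\nabla(RV)=\Div V-b\cdot V=\Delta\rho-\frac\rho2\big(|b|^2+\tau\big).
\]
We fix a point and rotate the coordinates so that $U=\diag(\lambda_1,\lambda_2,\lambda_3)$ there. Since $R^T\partial_kA=\Theta_kU+\partial_kU$, we have $\partial_kR:\partial_kA=\sum_{i<j}s_{ij}\Theta_{ijk}^2$ at this point. Differentiating $\partial_kN=R:\partial_kA$, we arrive at
\begin{equation}\label{eq:bochner}
\Delta Z=\sum_k\sum_{i<j}s_{ij}\Theta_{ijk}^2-\frac\rho2\big(|b|^2+\tau\big).
\end{equation}
The nine independent entries of $(\Theta_{ijk})$ are
\[
\omega_{ij}:=\Theta_{ijj}\quad(i\ne j),\qquad p_1:=\Theta_{231},\quad p_2:=\Theta_{312},\quad p_3:=\Theta_{123}.
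\]
In these variables $b_i=\sum_{j\ne i}\omega_{ij}$ and $\tau=\sum_{i\ne j}\omega_{ij}^2-2(p_1p_2+p_2p_3+p_3p_1)$. Hence~\eqref{eq:bochner} takes the form $\Delta Z=q_0+q_1+q_2+q_3$, where
\begin{align*}
q_0&:=\sum_i(N-\lambda_i)p_i^2+\frac\rho2\big((p_1+p_2+p_3)^2-|p|^2\big),\\
q_i&:=(s_{ij}-\rho)\omega_{ij}^2+(s_{ik}-\rho)\omega_{ik}^2-\rho\,\omega_{ij}\omega_{ik}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{align*}

{\bf Step 2.} We derive two linear relations. The numbers $D_{ijk}:=(R^T\partial_kA)_{ij}$ are symmetric in $j$ and $k$, because $A$ is a gradient, and they satisfy $D_{ijk}-D_{jik}=s_{ij}\Theta_{ijk}$. Summing this identity over the cyclic permutations of $(1,2,3)$ gives
\begin{equation}\label{eq:cyc}
\sum_i(N-\lambda_i)p_i=0 .
\end{equation}
Moreover, $V_i=\sum_jD_{ijj}$ and $\partial_iN=\sum_jD_{jji}=\sum_jD_{jij}$. Thus $V_i-\partial_iN=\sum_{j\ne i}s_{ij}\omega_{ij}$, that is,
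\begin{equation}\label{eq:gradZ}
-\partial_iZ=(s_{ij}-\rho)\omega_{ij}+(s_{ik}-\rho)\omega_{ik}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}

{\bf Step 3.} We claim that $q_0+q_1+q_2+q_3>0$ if $(\omega,p)\ne0$ satisfies~\eqref{eq:cyc} and the right-hand sides of~\eqref{eq:gradZ} vanish.

Assume first that $\rho\ge0$. The coefficients in~\eqref{eq:gradZ} are positive, so $\omega_{ij}\omega_{ik}\le0$. It follows that $q_i\ge(s_{23}-\rho)(\omega_{ij}^2+\omega_{ik}^2)$ for $i\ge1$. Also, $q_0\ge(s_{23}-\rho/2)|p|^2$.

Assume now that $\rho<0$. Since $\omega_{ij}^2+\omega_{ik}^2+\omega_{ij}\omega_{ik}\ge0$, we have $q_i\ge s_{23}(\omega_{ij}^2+\omega_{ik}^2)$ for $i\ge1$. By admissibility, all the $\lambda_i$ are nonnegative. Then~\eqref{eq:cyc} shows that $p_1+p_2+p_3=\sum_i\lambda_ip_i/N$ is a convex combination of the $p_i$. Its square is at most $|p|^2$, and so $q_0\ge s_{23}|p|^2$. This proves the claim.

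Consider finally the compact set of all $(\lambda,\omega,p)$ such that $\lambda$ is the triple of signed singular values of a matrix in $\cK$, $|\omega|^2+|p|^2=1$, and~\eqref{eq:cyc} holds. The expressions found for $\Delta Z$ and $|\nabla Z|^2$ are continuous on this set, and the first is positive where the second vanishes. Therefore $\Delta Z+\alpha|\nabla Z|^2$ has a positive minimum there if $\alpha$ is large. The lemma follows by homogeneity, since $|\nabla R|^2=2(|\omega|^2+|p|^2)$.
\end{proof}

\begin{proposition}[Harnack inequality for the gap]\label{prop:harnack}
If $u$ is smooth in $B_r(x)\subseteq B_*$, then
\[
\Gamma(x,r/2)\le C\big(m-N(x)\big).
\]
\end{proposition}

\begin{proof}
As $\rho'<1$, the function $w:=e^{\alpha(m-\rho(m))}-e^{\alpha Z}$ is nonnegative and comparable to $m-N$. By Lemma~\ref{lem:bochner}, $-\Delta w\ge c|\nabla R|^2$. In particular $w$ is superharmonic, so $\langle w\rangle_{B_r(x)}\le w(x)$. Testing the differential inequality with a cut-off function and integrating by parts twice, we obtain
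\[
r^2\langle|\nabla R|^2\rangle_{B_{r/2}(x)}\le C\langle w\rangle_{B_r(x)}\le Cw(x).
\]
Let $Q$ be a rotation closest to $\langle R\rangle_{B_{r/2}(x)}$. By Poincar\'e's inequality, $\langle|R-Q|^2\rangle_{B_{r/2}(x)}\le Cw(x)$. The upper bound in~\eqref{eq:f} now gives $\langle f_Q\rangle_{B_{r/2}(x)}\le Cw(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1.} We prove that there exists $\varepsilon_2>0$ such that, for every ball $B_r(x_0)\subseteq\Omega$, one of the following holds:
\begin{itemize}
\item[(i)] $u$ is smooth near $x_0$, and $|\nabla^{k+1}u(x_0)|\le C(\cK,\gamma,k)r^{-k}$ for all $k\ge1$;
\item[(ii)] $\esssup_{B_{r/100}(x_0)}N\le\esssup_{B_r(x_0)}N-\varepsilon_2$.
\end{itemize}
We may take $B_*=B_r(x_0)=B_1$. If (ii) fails, there is a Lebesgue point $x\in B_{1/100}$ of $A$ with $m-N(x)<\varepsilon_2$. The function $\sigma\mapsto\Gamma(x,\sigma)$ is continuous on $(0,\frac15]$ and tends to $m-N(x)$ as $\sigma\to0$.

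Suppose that $\Gamma(x,\sigma)\le\varepsilon_0$ for some $\sigma\le\frac15$. By Proposition~\ref{prop:eps}, $u$ is smooth in $B_{\sigma/2}(x)$. As $B_{4\sigma}(x)\subset B_1$, we may use~\eqref{eq:doubling} twice and then Proposition~\ref{prop:harnack}, which gives
\[
\Gamma(x,\sigma)\le C\,\Gamma(x,\sigma/4)\le C_1\varepsilon_2
\]
with a constant $C_1\ge1$ independent of $\varepsilon_2$. We choose $\varepsilon_2:=\varepsilon_0/(2C_1)$. Then $\Gamma(x,\cdot)$ is smaller than $\varepsilon_0/2$ near $0$, and it takes no value in $(\varepsilon_0/2,\varepsilon_0]$. By continuity, $\Gamma(x,\frac15)\le\varepsilon_0/2$. Since $0\in B_{1/20}(x)$, Proposition~\ref{prop:eps} yields (i).

{\bf Step 2.} We apply Step 1 to the balls $B_{100^{-j}r}(x_0)$, $j\ge0$. As $0\le N\le\max_{\cK}N$, alternative (ii) holds for at most $\varepsilon_2^{-1}\max_{\cK}N$ values of $j$. Hence (i) holds for some $j$ bounded in terms of $\cK$ and $\gamma$. This proves smoothness and~\eqref{eq:est}. If $\gamma$ is analytic, then $u$ is a smooth solution of an analytic elliptic system, and so it is analytic by~\cite{Morrey}. If $\Omega=\R^3$, we let $r\to\infty$ in~\eqref{eq:est} with $k=1$.
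\end{proof}

\section{Regularity of orientation-preserving equilibria with finite energy}\label{sec:energy}

In this section we take $\rho\equiv1$ and remove the Lipschitz assumption.

\begin{theorem}[Regularity for finite energy]\label{thm:energy}
Let $u\in W^{1,2}_{\rm loc}(\Omega;\R^3)$ be a weak solution of~\eqref{eq:EL0} satisfying~\eqref{eq:delta} and $\det\nabla u\ge0$ a.e. Then $u$ is real analytic in $\Omega$.
\end{theorem}

By Theorem~\ref{thm:main}, it suffices to show that $\nabla u$ is locally bounded. Near a large matrix with nonnegative determinant, the closest rotation is almost forced to turn about a single axis. We therefore compare $u$ with solutions of a system that involves only rotations about that axis. In this section and in the Appendix, constants may depend on $\delta$.

We fix $\ell\in(0,1)$ and a smooth function $\varphi\colon[0,\infty)\to[0,1]$ such that $0\le\varphi'\le\ell$, $\varphi(t)=\ell t$ near $0$, and $\varphi(t)=1$ for $t\ge1+\delta/2$. Identifying $\mathbb C$ with $\R^2$, we set $\Phi(\zeta):=\varphi(|\zeta|)\zeta/|\zeta|$. This map is smooth, $0\le D\Phi\le\ell I$, and $D^2\Phi$ is bounded. For $X\in\R^{3\times3}$ we define
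\[
z(X):=(X_{22}+X_{33})+i(X_{32}-X_{23}),\qquad
R_\infty(X):=\begin{pmatrix}1&0&0\\0&a&-b\\0&b&a\end{pmatrix},\quad a+ib:=\Phi(z(X)).
\]
The comparison system is
\begin{equation}\label{eq:model}
\Delta v=\Div R_\infty(\nabla v).
\end{equation}
The minor $J(X):=X_{22}X_{33}-X_{23}X_{32}$ is a null Lagrangian. Hence~\eqref{eq:model} is equivalent to $\Div\Sigma(\nabla v)=0$, where $\Sigma(X):=X-R_\infty(X)+\ell DJ(X)$. The map $\Sigma$ is Lipschitz. It is also strongly monotone, since $|z(X)|^2\le|X|^2+2J(X)$ implies
\begin{equation}\label{eq:mono}
\big(\Sigma(Y+X)-\Sigma(Y)\big):X\ge|X|^2-\ell|z(X)|^2+2\ell J(X)\ge(1-\ell)|X|^2 .
\end{equation}
We need the following two lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:pin}
There exist $L_0,C>0$ with the following property. Let $F=\diag(\lambda_1,\lambda_2,\lambda_3)$, where $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$, $\lambda_2+\lambda_3\ge1+\delta$, and $\lambda_1\ge L_0$. Then every matrix $A$ with $s_{23}(A)\ge1+\delta$ satisfies
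\[
|R(A)-R_\infty(A)|\le C\lambda_1^{-1/4}|A-F| .
\]
\end{lemma}

\begin{lemma}\label{lem:model}
For every $M>0$ there exists $\theta_0\in(0,\frac12]$ with the following property. If $v\in W^{1,2}(B_1;\R^3)$ solves~\eqref{eq:model} and $E_2(\nabla v;0,1)\le M$, then $E_2(\nabla v;0,\theta)\le\frac18E_2(\nabla v;0,1)$ for some $\theta\in[\theta_0,\frac12]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We may assume that $\overline{B_1}\subset\Omega$, and we bound $\nabla u$ on $B_{1/2}$. We write $E(x,r):=E_2(\nabla u;x,r)$. By~\eqref{eq:BMO} there exists $M>0$ such that $E(x,r)\le M$ for all $x\in B_{1/2}$ and $r\le\frac12$. Let $\theta_0$ be given by Lemma~\ref{lem:model} with $2M$ in place of $M$.

{\bf Step 1.} We claim that there exists $\Lambda=\Lambda(M,\delta)$ such that, for $x\in B_{1/2}$ and $r\le\frac12$,
\begin{equation}\label{eq:high}
|\langle\nabla u\rangle_{B_r(x)}|\ge\Lambda\quad\Longrightarrow\quad E(x,\theta r)\le\tfrac12E(x,r)\ \text{ for some }\theta\in[\theta_0,\tfrac12].
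\end{equation}
Put $B:=B_r(x)$ and $E:=E(x,r)$. Choose a value $F$ of $\nabla u$ with $\det F\ge0$, $s_{23}(F)\ge1+\delta$, and $|F-\langle\nabla u\rangle_B|\le E$. After rotating the domain and the target, $F$ is diagonal as in Lemma~\ref{lem:pin}, with $\lambda_1\ge(\Lambda-M)/\sqrt3$.

By~\eqref{eq:mono}, the system~\eqref{eq:model} has a unique solution $v\in u+W^{1,2}_0(B;\R^3)$. We have
\[
\Div\big(\Sigma(\nabla u)-\Sigma(\nabla v)\big)=\Div\big(R(\nabla u)-R_\infty(\nabla u)\big).
\]
Testing with $u-v$ and using~\eqref{eq:mono} and Lemma~\ref{lem:pin}, we find
\[
\langle|\nabla u-\nabla v|^2\rangle_B^{1/2}\le C\lambda_1^{-1/4}\langle|\nabla u-F|^2\rangle_B^{1/2}\le C\lambda_1^{-1/4}E .
\]
If $\Lambda$ is large, then $E_2(\nabla v;x,r)\le2E\le2M$. With $\theta$ given by Lemma~\ref{lem:model}, it follows that
\[
E(x,\theta r)\le\tfrac14E+C\theta_0^{-3/2}\lambda_1^{-1/4}E .
\]
This gives~\eqref{eq:high} after increasing $\Lambda$.

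{\bf Step 2.} Let $x\in B_{1/2}$ be a Lebesgue point of $\nabla u$. Starting from $r_0:=\frac12$, we define $F_j:=\langle\nabla u\rangle_{B_{r_j}(x)}$ and $r_{j+1}:=\theta r_j$, where $\theta$ is given by~\eqref{eq:high} if $|F_j|\ge\Lambda$, and $\theta=\frac12$ otherwise. Then
\[
|F_{j+1}-F_j|\le\theta_0^{-3/2}E(x,r_j)\le\theta_0^{-3/2}M .
\]
Along any run of consecutive indices with $|F_j|\ge\Lambda$, the excess $E(x,r_j)$ is at least halved at each step. The total displacement of $F_j$ during such a run is therefore at most $2\theta_0^{-3/2}M$. Hence
\[
|\nabla u(x)|=\lim_{j\to\infty}|F_j|\le\max\{\Lambda,|F_0|\}+3\theta_0^{-3/2}M .
\]
Since $|F_0|\le C\|\nabla u\|_{L^2(B_1)}$, the gradient is bounded on $B_{1/2}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
(i) One cannot take $\delta=0$. For any measurable $\phi\colon\R\to[-\frac\pi4,\frac\pi4]$, the map
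\[
u(x):=\Big(x_1,\ \int_0^{x_2}\big(\cos\phi-\tfrac12\big)\,\de t,\ \frac{x_3}2+\int_0^{x_2}\sin\phi\,\de t\Big)
\]
is bi-Lipschitz and orientation-preserving, and $z(\nabla u)=e^{i\phi(x_2)}$. It follows that $\lambda_1=1$, that $\lambda_2+\lambda_3=1$, and that $R(\nabla u)$ is the rotation through $\phi(x_2)$ about $e_1$. The field $\nabla u-R(\nabla u)$ depends only on $x_2$, and its second column is constant. Thus $u$ solves~\eqref{eq:EL0}. For suitable $\phi$ it is nowhere $C^1$.

(ii) The Lipschitz bound and the sign of the determinant cannot both be dropped. Let
\[
u(x):=\tfrac43\,x\log|x|\quad\text{for $x\in B_{1/2}$},
\]
and put $e:=x/|x|$ and $a:=-\frac43\log|x|>\frac23$. Then $\nabla u=-aI+\frac43e\otimes e$ has signed singular values $(a,a,\frac43-a)$, and $R(\nabla u)=2e\otimes e-I$. Both sides of~\eqref{eq:EL0} equal $4x/|x|^2$ as distributions. Hence $u\in W^{2,2}(B_{1/2};\R^3)$ is a solution with $\lambda_2+\lambda_3=\frac43$ whose gradient is unbounded.
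\end{remark}

\section{Local minimizers and rigidity with measurable exponents}\label{sec:appl}

We call $u\in W^{1,\infty}_{\rm loc}(\Omega;\R^3)$ a \emph{local minimizer} if for every open set $\Omega'\Subset\Omega$ there exists $\varepsilon>0$ such that
\[
\int_{\Omega'}W(\nabla u)\,\de x\le\int_{\Omega'}W(\nabla u+\nabla\psi)\,\de x\quad\text{for all $\psi\in C_c^\infty(\Omega';\R^3)$ with $\|\psi\|_{L^\infty}<\varepsilon$}.
\]
No sign condition is imposed on the determinant of the competitors.

\begin{theorem}[Regularity of local minimizers]\label{thm:min}
Every locally Lipschitz local minimizer of $\mathcal I$ is real analytic. If it is defined on $\R^3$ and has bounded gradient, then it is affine.

More generally, let $W$ be as in~\eqref{eq:W} and bounded from below. Then a locally Lipschitz local minimizer $u$ is smooth if $\rho>0$ on $\R$, or if $\det\nabla u$ is locally bounded below by a positive constant.
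\end{theorem}

Recall that $W$ is \emph{quasiconvex at $F$} if $\langle W(F+\nabla\psi)\rangle_{B_1}\ge W(F)$ for all $\psi\in C_c^\infty(B_1;\R^3)$. The theorem rests on the fact that, in three dimensions, this condition forces strict ellipticity.

\begin{lemma}\label{lem:qc}
Let $W$ be as in~\eqref{eq:W}, bounded from below, and quasiconvex at $F$. If $s_{23}(F)>0$ or $\rho(N(F))>0$, then $F\in\cE$.
\end{lemma}

\begin{proof}
We may take $F=\diag(\lambda_1,\lambda_2,\lambda_3)$, and we put $s:=\lambda_2+\lambda_3$. The quasiconvex envelope $W^{\rm qc}\le W$ is continuous and rank-one convex, and $W^{\rm qc}(F)=W(F)$, see~\cite[Chapter~6]{Dac}. Let $w(y,z)$ and $h(y,z)$ be the values of $W$ and $W^{\rm qc}$ at $\diag(\lambda_1,y,z)$. Then $h$ is convex in each variable. By~\eqref{eq:K},
\begin{equation}\label{eq:Ndiag}
N(\diag(\lambda_1,y,z))=\max\{\lambda_1+|y+z|,\,-\lambda_1+|y-z|\}.
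\end{equation}

If $s=0$, then $\rho(\lambda_1)>0$, and $t\mapsto w(\lambda_2+t,\lambda_3)$ is a smooth function minus $\gamma(\lambda_1+|t|)$. It has a concave corner at $0$, so no convex function touches it from below there. Hence $s>0$. Now $W$ is smooth near $F$ and is touched from below by a rank-one convex function. By~\eqref{eq:LH}, $s\ge\rho(\lambda_1+s)$.

Suppose that equality holds. Choose $\varepsilon>0$ such that $\rho>0$ on $[\lambda_1+s,\lambda_1+s+2\varepsilon]$, and set
\[
\Pi:=\{(y,z)\,:\,|y+z|\le s,\ |z|\le\lambda_1+\varepsilon\},\qquad P(y,z):=\tfrac12(\lambda_1^2+s^2)-yz-\gamma(\lambda_1+s).
\]
On the two sides $|y+z|=s$ of the parallelogram $\Pi$, the quantity~\eqref{eq:Ndiag} lies in $[\lambda_1+s,\lambda_1+s+2\varepsilon]$, and therefore
\[
w-P=\gamma(\lambda_1+s)-\gamma(N)\le0 .
\]
The inequality is strict at the vertex $(s+\lambda_1+\varepsilon,-\lambda_1-\varepsilon)$. As $P$ is affine in each variable, $k:=h-P$ is convex in each variable. Thus $k\le0$ on $\Pi$, and $k<0$ at that vertex.

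At $(\lambda_2,\lambda_3)$ we have $k=w-P=0$ and $\partial_y(w-P)=s-\rho(\lambda_1+s)=0$. The convex function $k(\cdot,\lambda_3)$ lies below $(w-P)(\cdot,\lambda_3)$, so it has zero derivative at $\lambda_2$. It is therefore nonnegative, and $k$ vanishes at the interior point $(-\lambda_3,\lambda_3)$ of $\Pi$. A nonpositive separately convex function that vanishes at an interior point vanishes on a square around it. By connectedness and continuity, $k=0$ on all of $\Pi$. This contradicts the strict inequality at the vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Let $x_0$ be a Lebesgue point of $\nabla u$ and let $\psi\in C_c^\infty(B_1;\R^3)$. Using the variations $r\psi((\cdot-x_0)/r)$ and letting $r\to0$, we see that $W$ is quasiconvex at $\nabla u(x_0)$.

Fix an open set $\Omega'\subseteq\Omega$ on which $|\nabla u|\le M$ and, in the case of the determinant assumption, $\det\nabla u\ge1/M$. Let $\cK$ be the set of matrices which satisfy the same bounds and at which $W$ is quasiconvex. This set is compact. By Lemma~\ref{lem:qc} it is contained in $\cE$, and it is admissible. As $W$ is smooth near $\cK$, we may differentiate the energy along smooth variations, so $u$ is an equilibrium in $\Omega'$. All assertions follow from Theorem~\ref{thm:main}.
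\end{proof}

\begin{remark}
Theorem~\ref{thm:min} is false in the plane. For $X\in\R^{2\times2}$ and $\zeta:=(X_{11}+X_{22})+i(X_{21}-X_{12})$ one has
\[
\dist^2(X,SO(2))=(|\zeta|-1)^2+1-2\det X .
\]
The last two components of the map in Remark~\ref{rem:sharp}(i), as a function of $(x_2,x_3)$, satisfy $|\zeta|=1$. Since the determinant is a null Lagrangian, this planar map is a global minimizer for its own boundary values.
\end{remark}

We end with the rigidity estimate announced in the Introduction. For measurable $p\colon B\to[1,\infty)$, we use the norm $\|f\|_{L^{p(\cdot)}(B)}:=\inf\{t>0:\int_B|f/t|^{p(x)}\,\de x\le1\}$.

\begin{theorem}[Geometric rigidity for equilibria]\label{thm:rig}
Let $\cK\subset\{\lambda_2+\lambda_3>1\}$ be compact. There exists $C=C(\cK)$ such that, for every weak solution $u$ of~\eqref{eq:EL0} in $B_1$ with $\nabla u\in\cK$ a.e., there is $Q\in SO(3)$ with
\begin{equation}\label{eq:rig}
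\|\nabla u-Q\|_{L^\infty(B_{1/2})}\le C\|\dist(\nabla u,SO(3))\|_{L^1(B_1)} .
\end{equation}
In particular, for every measurable $p\colon B_1\to[1,\infty)$, and with $C$ independent of $p$,
\[
\|\nabla u-Q\|_{L^{p(\cdot)}(B_{1/2})}\le C\|\dist(\nabla u,SO(3))\|_{L^{p(\cdot)}(B_1)} .
\]
\end{theorem}

\begin{proof}
Put $d:=\dist(\nabla u,SO(3))$. Since $\nabla u$ is bounded, we may assume that $\|d\|_{L^1(B_1)}$, and hence $\|d\|_{L^2(B_1)}$, is small. By~\eqref{eq:est}, $|\nabla^2u|\le C$ in $B_{7/8}$. Together with~\eqref{eq:FJM}, this shows that $\nabla u$ is uniformly close to a single rotation on $B_{7/8}$.

For a ball $B\subseteq B_{7/8}$, let $Q_B\in SO(3)$ minimize $\int_B|\nabla u-Q_B|^2\,\de x$. Then $v(x):=u(x)-Q_Bx$ has a uniformly small gradient, and it solves
\[
\Div(\mathbb A\nabla v)=0,\qquad\mathbb A:=\int_0^1D^2W(Q_B+t\nabla v)\,\de t .
\]
As $SO(3)\subset\cE$, the coefficients are uniformly Lipschitz and satisfy the Legendre--Hadamard condition uniformly. By the Schauder estimates and the scale invariance of~\eqref{eq:FJM},
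\begin{equation}\label{eq:rh}
\sup_{\frac23B}d\le\sup_{\frac23B}|\nabla u-Q_B|\le C\langle|\nabla u-Q_B|^2\rangle_B^{1/2}\le C\langle d^2\rangle_B^{1/2}.
\end{equation}
For $\frac34\le\sigma<r\le\frac78$, we apply this on balls of radius $r-\sigma$ centered in $B_\sigma$. Young's inequality gives
\[
\sup_{B_\sigma}d\le\frac12\sup_{B_r}d+\frac{C}{(r-\sigma)^3}\|d\|_{L^1(B_1)} .
\]
The usual iteration over radii yields $\sup_{B_{3/4}}d\le C\|d\|_{L^1(B_1)}$. Now~\eqref{eq:rig} follows from~\eqref{eq:rh} with $B=B_{3/4}$. The last assertion follows from the elementary inequalities $\|f\|_{L^{p(\cdot)}(B_{1/2})}\le\|f\|_{L^\infty(B_{1/2})}$ and $\|f\|_{L^1(B_1)}\le(1+|B_1|)\|f\|_{L^{p(\cdot)}(B_1)}$.
\end{proof}

\section{Appendix}

We prove the two auxiliary results of Section~\ref{sec:energy}.

\begin{proof}[Proof of Lemma~\ref{lem:pin}]
Put $L:=\lambda_1$ and $d:=|A-F|$. Since $R$ and $R_\infty$ are bounded, we may assume that $d\le L^{1/4}$. We write $K(A)$ in $2\times2$ blocks as
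\[
K(A)=\begin{pmatrix}K'&Y\\Y^T&K''\end{pmatrix},
\]
and we let $q=(q',q'')$ be a unit eigenvector for the largest eigenvalue $N=N(A)$, so that $R(A)=Q_q$. By~\eqref{eq:K} and $\lambda_3\ge0$, the matrix $K(F)$ is diagonal and its last two entries are at most $N(F)-2L$. Hence $|Y|\le Cd$ and, if $L_0$ is large, $NI-K''\ge(2L-Cd)I\ge LI$. The eigenvalue equation gives
\begin{equation}\label{eq:q}
|q''|\le Cd/L\quad\text{and}\quad|(NI-K')q'|=|Yq''|\le Cd^2/L\le CL^{-1/2}.
\end{equation}

The unit quaternions of the form $(q',0)$ represent the rotations about $e_1$. For the rotation $Q$ through the angle $\phi$ about $e_1$ we have $Q:A=A_{11}+{\rm Re}(e^{-i\phi}z(A))$. Thus $K'$ has eigenvalues $\nu_\pm=A_{11}\pm|z(A)|$. Let $q_\pm$ be corresponding orthonormal eigenvectors. By the Courant--Fischer principle,
\[
\nu_+\le N\quad\text{and}\quad\nu_-\le N-2s_{23}(A)\le N-2(1+\delta).
\]
From~\eqref{eq:q} we first get $|q'\cdot q_-|\le Cd^2/L$. For large $L_0$ this implies $|q'\cdot q_+|\ge\frac12$, and then~\eqref{eq:q} gives $N-\nu_+\le CL^{-1/2}$. Consequently $|z(A)|=\frac12(\nu_+-\nu_-)\ge1+\delta/2$ for large $L_0$.

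It follows that $\Phi(z(A))=z(A)/|z(A)|$, so $R_\infty(A)$ is the rotation represented by $(q_+,0)$. For a suitable choice of the sign of $q_+$, we conclude that
\[
|R(A)-R_\infty(A)|\le C|q-(q_+,0)|\le C(d+d^2)/L\le CL^{-3/4}d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
We write $E(r):=E_2(\nabla v;0,r)$ and $F:=\langle\nabla v\rangle_{B_1}$. By~\eqref{eq:mono} and difference quotients, $v\in W^{2,2}_{\rm loc}(B_1;\R^3)$ and $\|\nabla^2v\|_{L^2(B_{1/2})}\le CE(1)$. By Sobolev's inequality, $\|\nabla v-F\|_{L^4(B_{1/2})}\le CE(1)$.

{\bf Step 1.} We first treat small excess. We apply Lemma~\ref{lem:lin} on $B_{1/2}$ with
\[
LX:=X-DR_\infty(F)[X],\qquad G:=R_\infty(\nabla v)-R_\infty(F)-DR_\infty(F)[\nabla v-F].
\]
The ellipticity of $L$ follows from $|z(a\otimes b)|\le|a||b|$, and $|G|\le C|\nabla v-F|^2$. We obtain
\[
E(\theta)\le C\big(\theta+\theta^{-3/2}E(1)\big)E(1)\quad\text{for $\theta\le\tfrac12$}.
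\]
Hence there exist $\theta_1\in(0,\frac12]$ and $\varepsilon>0$ such that $E(\theta_1)\le\frac18E(1)$ whenever $E(1)\le\varepsilon$.

{\bf Step 2.} Let $\zeta:=z(\nabla v)$. We claim that for every $\eta>0$ there exists $r_0=r_0(\eta,M)>0$ such that
\begin{equation}\label{eq:osc}
E_2(\Phi(\zeta);0,r)\le\eta\quad\text{for some $r\in[r_0,1]$}.
\end{equation}
If $|z(F)|$ is large, then $|\Phi(\zeta)-\Phi(z(F))|\le C|\zeta-z(F)|/|z(F)|$. So~\eqref{eq:osc} holds with $r=1$ when $|z(F)|\ge M_1$, for a suitable $M_1=M_1(\eta,M)$.

Assume that $|z(F)|\le M_1$. The last two equations of~\eqref{eq:model} read $\Delta(v_2+iv_3)=(\partial_2+i\partial_3)\Phi(\zeta)$, and $\zeta=(\partial_2-i\partial_3)(v_2+iv_3)$. Therefore $\zeta\in W^{1,2}_{\rm loc}(B_1;\R^2)$ satisfies
\[
\partial_1^2\zeta+(\partial_2^2+\partial_3^2)\big(\zeta-\Phi(\zeta)\big)=0 .
\]
Let $\psi:=(1+|\zeta|^2)^{1/2}$. The matrix $I-D\Phi(\zeta)$ and the derivative of $\zeta/\psi$ with respect to $\zeta$ are both diagonal in the radial and tangential directions. Their eigenvalues are at least $1-\ell$ and $\psi^{-3}$, respectively. Testing the equation with $\zeta/\psi$ times a nonnegative test function, we obtain
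\[
\Div(a\nabla\psi)\ge(1-\ell)\psi^{-3}|\nabla\zeta|^2,\qquad a:=\diag\big(1,\,1-\varphi'(|\zeta|),\,1-\varphi'(|\zeta|)\big).
\]
This is a uniformly elliptic scalar inequality. By the local boundedness of subsolutions, $\psi\le C(M,M_1)$ in $B_{1/2}$. The nonnegative supersolution $\sup_{B_{1/2}}\psi-\psi$ dominates the Green potential in $B_{1/2}$ of the right-hand side. The Green function with pole at $0$ is bounded below by $c/|y|$ for $y\in B_{1/4}$, see~\cite{LSW}. Hence
\[
\sum_{j\ge2}2^j\int_{B_{2^{-j}}}|\nabla\zeta|^2\,\de y\le2\int_{B_{1/4}}\frac{|\nabla\zeta|^2}{|y|}\,\de y\le C(M,M_1).
\]
Among the first $k$ terms of the sum, one is at most $C(M,M_1)/k$. For large $k$, Poincar\'e's inequality on the corresponding ball gives~\eqref{eq:osc}.

{\bf Step 3.} Suppose that $\varepsilon<E(1)\le M$. By~\eqref{eq:BMO}, $E(r)\le C(1+M)$ for all $r\le1$. With $r$ as in~\eqref{eq:osc}, we apply Lemma~\ref{lem:lin} to the Laplacian and to $G:=R_\infty(\nabla v)-\langle R_\infty(\nabla v)\rangle_{B_r}$. This gives
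\[
E(\tau r)\le C\tau(1+M)+C\tau^{-3/2}\eta .
\]
We choose $\tau\le\frac12$ and then $\eta$ so that the right-hand side is at most $\varepsilon/8$. The lemma follows with $\theta_0:=\min\{\theta_1,\tau r_0\}$.
\end{proof}

\end{document}
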